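\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\im}{Im}

\title{Makarov's theorem for random conformal weldings}
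\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We glue a disk, whose boundary length is a Gaussian multiplicative chaos, to an arbitrary planar continuum, matching length with harmonic measure. For every subcritical parameter $\gamma$ and every continuum, we prove that the length measure on the interface has dimension exactly one. The case $\gamma=0$ is Makarov's theorem on the dimension of harmonic measure. The result applies in particular to the welding of two independent chaos measures with different parameters, for which no description by SLE is available.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Introduction}

\section{Introduction}

Conformal welding turns a homeomorphism of the circle into a curve. Astala, Jones, Kupiainen and Saksman \cite{AJKS} welded a Gaussian multiplicative chaos (GMC) measure to arc length. Binder and Kojar \cite{BK}, and Kupiainen, McAuley and Saksman \cite{KMS}, welded two independent GMC measures to each other, for small parameters that need not be equal. With equal parameters and a uniform relative rotation the curve is an SLE loop. This goes back to Sheffield \cite{Sh}; see \cite{AHS,BJ,FS}.

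The method of \cite{AJKS,BK,KMS} is flexible, and gives existence, uniqueness and H\"older continuity. It says little about the geometry of the curve. Binder and Kojar single out this difficulty, of carrying information from the measures through the Beltrami equation to the curve. Exact statements have come instead from the coupling of SLE with the free field, which requires equal parameters.

In this article we prove an exact law that needs no such coupling, and no assumption on one of the two sides. Makarov \cite{Ma1} showed that harmonic measure on the boundary of any simply connected domain has dimension one. Harmonic measure is the boundary length of a flat disk glued to the complement of the domain. We show that the dimension is still one when the flat disk is replaced by a quantum disk.

\subsection*{The measure and the homeomorphism}
Let $\T=\R/\mathbb Z$ and $e(z)=e^{-2\pi iz}$, so that $e$ sends the upper half-plane into $\D^*=\widehat\C\setminus\overline\D$. Let $H$ be the centered Gaussian field on $\T$ with covariance $2\log2-\log|e(x)-e(x')|$. For $0\le\gamma<\sqrt2$ put $\beta=\gamma^2/2$ and
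\[
\tau(dx)=e^{\gamma H(x)-\beta\E H(x)^2}dx,\qquad h(x)=\frac{\tau[0,x]}{\tau[0,1]} .
\]
Then $h$ is a homeomorphism of $\T$. The measure $\tau$ has local dimension $1-\beta$ at $\tau$-almost every point \cite{RV}.

\section{Main results, SLE loop and overview}

Let $\Sigma$ be the compact family of univalent maps $f(z)=z+O(1/z)$ on $\D^*$. A \emph{cap} is a bounded Jordan domain $D$ with a homeomorphism $\chi:\T\to\partial D$, oriented like $e$. A \emph{welding} of $h$ to this cap is a pair of conformal maps, $f\in\Sigma$ and $G$ defined on $D$, onto the two sides of a Jordan curve, such that
\begin{equation}\label{weld}
f(e(x))=G(\chi(h(x))),\qquad x\in\T .
\end{equation}
The cap is \emph{quasiconformal} if $\chi=Z\circ e$ for a quasiconformal map $Z$ of $\C$. Such a cap has a unique welding (Lemma \ref{sew}).

\begin{definition}
A map $f\in\Sigma$ has the \emph{Makarov property} if the following hold. For $\tau$-a.e.\ $x$ the radial limit $f(e(x))$ exists and
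\begin{equation}\label{deriv}
|f'(Re(x))|=(R-1)^{-\gamma^2/2+o(1)}\qquad\text{as }R\downarrow1 .
\end{equation}
Moreover the length measure $\nu=(f\circ e)_*\tau$ satisfies, for $\nu$-a.e.\ $z$,
\begin{equation}\label{dimone}
\log\frac{\nu(B(z,r))}{r}=o\Big(\sqrt{\log\tfrac1r}\,\big(\log\log\tfrac1r\big)^3\Big)\qquad\text{as }r\downarrow0 .
\end{equation}
In particular $\nu$ has Hausdorff and packing dimension one.
\end{definition}

An arbitrary continuum is welded by approximating it with its equipotentials.

\begin{theorem}\label{main}
Let $0\le\gamma<\sqrt2$. Let $K\subset\C$ be any compact connected set with more than one point and connected complement, and let $g:\D^*\to\widehat\C\setminus K$ be conformal with $g(\infty)=\infty$. Let $\theta$ be uniform on $\T$ and independent of $H$. For $y>0$ let $f_y\in\Sigma$ be the welding map for the cap $\chi(t)=g(e(t+\theta+iy))$. Almost surely:
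\begin{enumerate}
\item $f_y$ converges to a map $f\in\Sigma$ as $y\downarrow0$;
\item $f$ has the Makarov property;
\item if $K$ is a closed Jordan domain, $g$ is H\"older on the circle, and the cap $g(e(t+\theta))$ has a welding $(f^*,G^*)$ with $f^*$ H\"older on the circle, then $f=f^*$.
\end{enumerate}
\end{theorem}

For $\gamma=0$ the map $f$ is $g$, up to a rotation and an affine map, and $\nu$ is harmonic measure. The second theorem is phrased in terms of welding homeomorphisms.

\begin{theorem}\label{main2}
Let $0\le\gamma<\sqrt2$, and let $\psi$ be any random orientation preserving homeomorphism of $\T$ that is independent of $H$. Almost surely, if $(f,G)$ is a welding of $h$ to the cap $(\D,e\circ\psi)$ and both maps are H\"older on the circle, then $f$ has the Makarov property.
\end{theorem}

Taking $\psi=h_2^{-1}(\cdot+\theta)$ gives the following.

\begin{corollary}\label{two}
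Let $h_1,h_2$ be independent, with parameters $\gamma_1,\gamma_2\in[0,\sqrt2)$, and let $\theta$ be independent of both. Almost surely, on any H\"older welding curve of $h_2^{-1}(h_1+\theta)$, the common length measure satisfies \eqref{dimone}. This applies to the curves of \cite{BK}, and to those of \cite{KMS} when the rotations there are independent of the fields.
\end{corollary}

\begin{remark}
Theorem \ref{main} covers every pair $\gamma_1,\gamma_2<\sqrt2$ with no existence hypothesis. Take for $K$ the quantum side of the curve of \cite{AJKS} for $h_2$, so that harmonic measure from outside is the second length measure. By (3), the limit $f$ is the H\"older welding whenever there is one. We do not study here when $f$ maps onto a Jordan domain.
\end{remark}

\begin{remark}
Independence is needed: $\psi=h^{-1}$ gives the circle, and $\nu$ has dimension $1-\beta$. The square root in \eqref{dimone} cannot be replaced by a smaller power, already for $\gamma=0$ \cite{Ma1}. The power of $\log\log\frac1r$ is not optimal for $\gamma=0$, and presumably not for any $\gamma$.
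\end{remark}

\subsection{SLE loop}
For $\gamma>0$ we know of two cases in which the dimension could be read off from earlier work. If $K$ is a disk, then $\nu$ is a multiple of harmonic measure on the flat side, and \cite{Ma1} applies. If $\gamma_1=\gamma_2$ and $\theta$ is uniform, the curve is SLE$_\kappa$ with $\kappa=2\gamma^2$. Then $\nu$ is a chaos over the natural parametrization \cite{Be,PS}, and the usual count gives $(1+\kappa/8)-\kappa/8=1$. Theorem \ref{main} shows that this cancellation is not special to SLE.

\subsection{Overview}
We compare the Euclidean size of a boundary arc with its quantum length, and show that the logarithm of the ratio has nearly orthogonal increments across scales. The tool is a \emph{local twist}. We move a little mass from one side of a small arc to the other, which slides the arc along the cap.
\begin{itemize}
\item Part 2 states an estimate that is uniform over quasiconformal caps, and deduces the theorems from it.
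\item Part 3 proves the estimate. Below the scale of the arc, averaging over the twist amounts to making it complex. This inserts a flat strip, where Makarov's argument applies. Above that scale the twist has little effect. This is not a consequence of continuity, since every arc of $K$ may have large diameter. We prove it by a variational argument.
\item Part 4 lists open problems and proves the auxiliary lemmas.
\end{itemize}
Holomorphic dependence on a complex twist is familiar from complex earthquakes \cite{Mc} and equipotential gluing \cite{BEK}. Using it to compute an average is in the spirit of Herman's method \cite{He}. Bounding the influence of a region by the energy it carries is standard for random resistor networks; see for example \cite{BR}. The dyadic recursion in Section \ref{decoupling} is of the kind used in \cite{PU}.

\section{Notations}\label{notations}

Constants $c,C>0$ depend only on $\gamma$ unless stated otherwise. For an interval $J$, its center is $x_J$, its concentric dilate is $aJ$, and $z_J=x_J+i|J|$. The dyadic subintervals of $[0,1]$ of length $2^{-n}$ form $\cD_n$, and $I_n(x)\in\cD_n$ contains $x$. For $f\in\Sigma$ we put
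\[
F=f\circ e,\qquad d(I)=|I|\,|F'(z_I)|,\qquad X_n(x)=\log\frac{d(I_n(x))}{\tau(I_n(x))}.
\]
The rooted probability measure is $\widehat\PP(d\omega,dx)=\tau(dx)\PP(d\omega)$. In Section \ref{decoupling}, $\|\cdot\|_p$ is its $L^p$ norm.

\subsection{Energies}
Let $\cE(U)$ be the Dirichlet energy of the harmonic extension to $\D^*$ of a function $U$ on $\T$, and let
\[
[U]_J^2=\iint_{J\times J}\frac{|U(x)-U(x')|^2}{|x-x'|^2}\,dx\,dx' .
\]
Thus $[U]_\R^2=C\int|\xi||\widehat U|^2d\xi$. We use three standard facts about continuous functions.
\begin{enumerate}
\item[(S1)] $\cE(U)\asymp[U]_\T^2\le C\sum_n\sum_{I\in\cD_n}\osc(U,I)^2$.
\item[(S2)] Let $\eta$ be $C/|J|$-Lipschitz and supported in $\frac45J$, and let $U_J$ be the mean of $U$ on $J$. Then $[\eta(U-U_J)]_\R\le C[U]_J$. If $U$ vanishes on $J\setminus\frac45J$, then also $[\eta U]_\R\le C[U]_J$.
\item[(S3)] If $V$ is supported in $\frac35J$ and $U$ has bounded variation, then $|\int V\,dU|\le C[V]_\R[U]_J$. This follows from (S2) and Plancherel's theorem.
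\end{enumerate}

\subsection{Regular intervals}
Put $\Phi_\delta(u)=\min(\delta,u^2/\delta)$ and
\[
\Lambda(J)=\sup_{\delta>0}\iint_{J\times J}\frac{\Phi_\delta(\tau[x,x'])}{|x-x'|^2}\,dx\,dx' .
\]
This is increasing and homogeneous of degree one in $\tau$. Given $\alpha>0$ and $T\ge2$, call $J$ \emph{$T$-regular} if $\Lambda(J)\le T\tau(J)$ and, for all intervals $J'\subset J$,
\begin{equation}\label{reg}
T^{-1}\Big(\frac{|J'|}{|J|}\Big)^{1/\alpha}\le\frac{\tau(J')}{\tau(J)}\le T\Big(\frac{|J'|}{|J|}\Big)^{\alpha}.
\end{equation}
We fix $\alpha$ as in the next lemma, which is proved in Appendix \ref{appA}.

\begin{lemma}\label{regular}
There is $\alpha=\alpha(\gamma)>0$ such that, for all intervals $J\subset I$ with $|I|\le1$ and all $T\ge2$,
\[
\E[\tau(I);\ J\text{ is not $T$-regular}]\le C|I|\,T^{-c}.
\]
In particular, almost surely $[0,1]$ is $T$-regular for some $T$.
\end{lemma}

\part{Welding to an arbitrary continuum}

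\section{Conformal welding and the uniform estimate}

Call a curve \emph{removable} if it has zero area and every continuous function on $\C$ that is $W^{1,2}$ off the curve, with finite energy near it, belongs to $W^{1,2}_{\rm loc}(\C)$. Quasiconformal maps of the plane preserve this property. We use two published theorems.
\begin{itemize}
\item For $\gamma<\sqrt2$, almost surely $h$ has a welding $(f_0,G_0)$ to the cap $(\D,e)$, and the curve bounds a domain with a H\"older Riemann map \cite[Theorem 5.2]{AJKS}.
\item The boundary of such a domain is removable \cite{JS}.
\end{itemize}

\begin{lemma}\label{sew}
Almost surely the following hold.
\begin{enumerate}
\item Every quasiconformal cap has a unique welding, and its curve is removable.
\item Let $\chi_s=Z_s\circ e$, where the $Z_s$ are uniformly quasiconformal and depend continuously on $s$. Then the welding map $f_s$ is continuous in $s$, uniformly up to the circle. It is holomorphic in $s$ on any open set where $s\mapsto\chi_s(t)$ is holomorphic for every $t$.
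\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi(w)=w+O(1/w)$ solve the Beltrami equation whose coefficient is that of $Z\circ G_0^{-1}$ on $G_0(\D)$ and zero elsewhere. Then $f=\Psi\circ f_0$ and $G=\Psi\circ G_0\circ Z^{-1}$ form a welding with a removable curve. Any other welding differs from it by a homeomorphism that is conformal off this curve. By removability and the normalization, that homeomorphism is the identity.

In (2) the maps $\Psi_s$ form a normal family, and each limit as $s\to s_0$ gives a welding for $\chi_{s_0}$. Uniqueness gives continuity. If $\chi_s$ is holomorphic near $s_0$, extend the holomorphic motion $\chi_s\circ\chi_{s_0}^{-1}$ to $\C$ by S\l odkowski's theorem. Composing with $Z_{s_0}$ gives new extensions of $\chi_s$ whose Beltrami coefficients are holomorphic in $s$. The corresponding $\Psi_s$ are holomorphic in $s$ by the Ahlfors--Bers theorem. See \cite[Chapters 5 and 12]{AIM} for both theorems.
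\end{proof}

The main estimate is proved in Part 3. Its constant does not depend on the cap.

\begin{theorem}\label{uniform}
Let $0<\gamma<\sqrt2$. For every deterministic quasiconformal cap and every $N\ge2$, the welding map satisfies
\[
\E\int_\T\max_{n\le N}|X_n(x)-X_0(x)|^2\,\tau(dx)\le CN\log^4N .
\]
\end{theorem}

\section{Proofs of Theorems \ref{main} and \ref{main2}}

In this section constants may be random.

\subsection{Limits of weldings}

\begin{proposition}\label{limit}
Let $f_j$ be the welding maps for a sequence of quasiconformal caps that is independent of $H$. Almost surely, if $f_j\to f$, then $f$ has the Makarov property.
\end{proposition}

\begin{proof}
Let $\omega(n)=\sqrt{n+1}\,\log^{11/4}(n+2)$. By Fatou's lemma, the bound of Theorem \ref{uniform} holds for $f$ on the event of convergence. Apply the Borel--Cantelli lemma along $N=2^i$. We find that the sets
\[
\Xi_q=\{x:\ |X_n(x)|\le q\,\omega(n)\text{ for all }n\}
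\]
increase to a set of full $\tau$-measure. For $\gamma=0$ this follows instead from Makarov's law of the iterated logarithm \cite{Ma1}. Since $\tau$ has local dimension $1-\beta$, Koebe's theorem gives \eqref{deriv}.

Fix $q$ and $x\in\Xi_q$. By \eqref{reg} on $[0,1]$ we have $c2^{-n/\alpha}\le\tau(I_n)\le C2^{-\alpha n}$. Splitting the following sum at a large multiple of $n$ gives
\[
\sum_{i\ge n}d(I_i)\le\sum_{i\ge n}\tau(I_i)e^{q\omega(i)}\le\tau(I_n)e^{C\omega(n)} .
\]
So the radial limit $F(x)$ exists, and $|F(x)-F(z_{I_n})|\le\tau(I_n)e^{C\omega(n)}$. Also $d(I_{n+1})\asymp d(I_n)$, so $\tau(I_{n+1})\ge\tau(I_n)e^{-C\omega(n)}$.

For small $r$, let $I(x)$ be the largest dyadic interval containing $x$ with mass at most $r$. Its level is comparable to $\log\frac1r$. With $\Omega=\exp(C\omega(\log\frac1r))$, we have for all $x\in\Xi_q$
\begin{equation}\label{stop}
r/\Omega\le\tau(I(x))\le r,\qquad r/\Omega\le d(I(x))\le r\Omega,\qquad|F(x)-F(z_{I(x)})|\le r\Omega .
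\end{equation}

For $\tau$-a.e.\ $x\in\Xi_q$ and small $r$, martingale convergence gives $\tau(\Xi_q\cap I(x))\ge\tau(I(x))/2$. Hence $\nu(B(F(x),2r\Omega))\ge r/(2\Omega)$. This gives the lower bound in \eqref{dimone}.

For the upper bound let $\nu_q=F_*(\tau|_{\Xi_q})$. The distinct intervals $I=I(x)$ with $x\in\Xi_q$ and $F(x)\in B(z,r)$ do not overlap. The sets $F(B(z_I,|I|/10))$ are therefore disjoint. By \eqref{stop} and Koebe's theorem, each has area at least $c(r/\Omega)^2$ and lies in $B(z,Cr\Omega)$. So there are at most $C\Omega^4$ of them, and $\nu_q(B(z,r))\le Cr\Omega^4$. By Besicovitch's differentiation theorem, $\nu(B(z,r))/\nu_q(B(z,r))$ has a finite limit for $\nu_q$-a.e.\ $z$. Let $q\to\infty$.
\end{proof}

\subsection{Identification of the limit}

\begin{lemma}\label{ident}
Let $f^*\in\Sigma$ be continuous up to the circle, and put $\Gamma=f^*\circ e\circ h^{-1}$. Let $(D_j,\chi_j)$ be quasiconformal caps with weldings $(f_j,G_j)$. Suppose there are $V_j\in C(\overline{D_j})\cap W^{1,2}(D_j)$ with $V_j\circ\chi_j=\Gamma$ and $\|\bar\partial V_j\|_{L^2}\to0$. Then $f_j\to f^*$.
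\end{lemma}

\begin{proof}
Let $\Psi_j$ be $f^*\circ f_j^{-1}$ outside the $j$th curve and $V_j\circ G_j^{-1}$ inside. It is continuous by \eqref{weld}, and so lies in $W^{1,2}_{\rm loc}$ by removability. The function $\bar\partial\Psi_j$ is supported in $\{|w|\le2\}$ and tends to zero in $L^2$. Its Cauchy transform is $\Psi_j(w)-w$, which therefore tends to zero uniformly on $\{|w|\ge3\}$. So $f_j\to f^*$ near infinity, and hence in $\D^*$ by compactness of $\Sigma$.
\end{proof}

\begin{lemma}\label{squares}
If $f^*$ is conformal on $\D$ or belongs to $\Sigma$, and is H\"older on the circle, then
\begin{equation}\label{layer}
\sum_{I\in\cD_n}\osc(f^*\circ e,I)^2\le C2^{-cn}.
\end{equation}
Moreover $\Gamma=f^*\circ e\circ h^{-1}$ satisfies $\sum_n\sum_{J\in\cD_n}\osc(\Gamma,J)^2<\infty$, and so $\cE(\Gamma)<\infty$.
\end{lemma}

\begin{proof}
In a bounded H\"older domain, a small multiple of the quasihyperbolic distance to a fixed point is exponentially integrable \cite{SS}. After an inversion if necessary, this gives $\sum_{I\in\cD_i}d(I)^2\le C2^{-ci}$. For $I\in\cD_n$, Koebe's theorem gives
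\[
\osc(f^*\circ e,I)\le C\sum_{i\ge n}\max\{d(I'):I'\in\cD_i,\ I'\subset I\}.
\]
Minkowski's inequality now yields \eqref{layer}.

For dyadic $J$, cover $h^{-1}(J)$ by at most two dyadic intervals $I$ with $|I|/2<|h^{-1}(J)|\le|I|$. A given $I\in\cD_n$ is used by boundedly many $J$ of each level. By \eqref{reg} it is used only at levels up to $C(n+1)$. So the second sum is at most $C\sum(n+1)2^{-cn}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{sew}, the welding map for the cap $g(e(t+s))$ is holomorphic in $s$ on the upper half-plane. Its Laurent coefficients are bounded, so by Fatou's theorem they all have vertical limits at almost every real $\theta$. This proves (1), and Proposition \ref{limit} gives (2).

For (3), let $\widetilde\Gamma$ be the Poisson extension of $\Gamma=f^*\circ e\circ h^{-1}$. Define $V_y=G^*$ on $K$, and
\[
V_y\big(g(e(t+\theta+iu))\big)=\widetilde\Gamma\big(t+i\min(u,y-u)\big),\qquad0\le u\le y .
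\]
This function is continuous, and it is in $W^{1,2}$ because $\partial K$ is removable. Its energy outside $K$ is twice that of $\widetilde\Gamma$ in $\T\times(0,y/2)$, which tends to zero by Lemma \ref{squares}. Apply Lemma \ref{ident}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\phi=\psi^{-1}$, and let $\phi_j$ be its linear interpolation at the multiples of $2^{-j}$. The caps $(\D,e\circ\phi_j^{-1})$ are quasiconformal and independent of $H$. By Proposition \ref{limit}, it suffices to show that their welding maps converge to $f$.

Put $\Gamma=f\circ e\circ h^{-1}$, so that $\Gamma\circ\phi=G\circ e$. In Lemma \ref{ident} take $V_j$ harmonic with $V_j\circ e=\Gamma\circ\phi_j$. As $G$ is holomorphic, it suffices to prove $\cE(\Gamma\circ\phi_j-\Gamma\circ\phi)\to0$. We use (S1).

On $I\in\cD_j$ the difference is bounded by $\osc(G\circ e,I)$. By \eqref{layer}, the levels up to $j$ contribute at most $C(j+1)2^{-cj}$. At higher levels we treat the two functions separately. The contribution of $\Gamma\circ\phi$ tends to zero by \eqref{layer}. For $\Gamma\circ\phi_j$, cover each $\phi_j(I)$ by two dyadic intervals of comparable length. Each dyadic interval is used boundedly many times, because $\phi_j$ is increasing and is linear on the intervals of $\cD_j$. So this contribution is bounded by a constant times a vanishing tail of the series in Lemma \ref{squares}.
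\end{proof}

\part{Deviation estimate for the welding map}

\section{Decoupling of scales}\label{decoupling}

Fix $0<\gamma<\sqrt2$ and a quasiconformal cap $(D,\chi)$. Replacing the cap by a conformal image does not change $f$. By the classical welding theorem for quasisymmetric maps, we may therefore assume that $\chi=g\circ e$, where $g$ is an exterior Riemann map of the quasidisk $D$.

We have $d(I_{n+1})\asymp d(I_n)$ by Koebe's theorem, and trivially $\widehat\PP(\tau(I_{n+1})<u\,\tau(I_n))\le2u$. Hence
\begin{equation}\label{trivial}
\|X_n-X_k\|_4\le C|n-k| .
\end{equation}
In proving Theorem \ref{uniform} we may thus take $N$ to be a large power of two.

\subsection{Choices for parameters}
Fix $0\le j\le k\le n\le N$, and put
\[
T=N^{A_1},\qquad m=k+\lceil A_2\log N\rceil,\qquad m'=m+\lceil7\alpha^{-1}\log_2T\rceil,\qquad\ell=2^{-m}.
\]
First $A_1$ and then $A_2$ are chosen large, depending only on $\gamma$.

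Let $a\in[2,3]$ be a deterministic number, to be chosen in Section \ref{upper}. For $I\in\cD_m$ consider the window $W=[x_I-a\ell,x_I+a\ell]$. Let $W_-$ and $W_+$ be the left and right components of $W\setminus2I$, and put
\[
\rho_\pm(x)=\big(\dist(x,\R\setminus W_\pm)/\ell\big)^{1/20}\in[0,1].
\]
The Cameron--Martin space of $H$ is $H^{1/2}(\T)$, and the norms of $\rho_\pm$ in it are at most $C$.

Fix a Whitney family $\mathcal J$ of intervals $J\subset W$ with the following properties:
\begin{itemize}
\item $|J|\le\ell$ and $|J|\le\dist(J,\partial W)\le C|J|$;
\item there are boundedly many $J$ in each dyadic range of lengths;
\item the interior of $W$ has a partition of unity $(\eta_J)$, where $\eta_J$ is $C/|J|$-Lipschitz and supported in $\frac15J$.
\end{itemize}
Put $r_J=|J|/\ell$. Let $\widehat J$ be the smallest interval containing $J$ and the nearest endpoint of $W$.

\subsection{The local twist}
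Projecting on the span of $\rho_\pm$, write $H=\xi_-\rho_-+\xi_+\rho_++H^\perp$. The projection is a standard Gaussian vector for the Cameron--Martin norm, independent of $H^\perp$. We have $\tau=e^{\gamma(\xi_-\rho_-+\xi_+\rho_+)}\tau^\perp$, where $\tau^\perp$ is determined by $H^\perp$. Define
\[
\Delta=T^{-3}\tau(I),\qquad\cF_I=\sigma\big(H^\perp,\ \tau(W),\ \lfloor\tau(W_-)/\Delta\rfloor\big).
\]
The restriction of $\tau$ to $2I$ and the total mass are $\cF_I$-measurable. Let $E_I$ be the event that:
\begin{enumerate}
\item[(E1)] $8I$ lies in one interval of $\cD_k$ and is $T$-regular;
\item[(E2)] $\widehat J$ is $Tr_J^{-1/20}$-regular for every $J\in\mathcal J$;
\item[(E3)] $\xi_-\rho_-+\xi_+\rho_+$ has Cameron--Martin norm at most $T$;
\item[(E4)] the set of $x\in I$ for which $I_{m'}(x)$ or $I_n(x)$ is not $T$-regular has mass at most $\tau(I)/N$.
\end{enumerate}
Use Lemma \ref{regular} for (E1), (E2) and (E4), and the independence of $\xi_\pm$ and $\tau(I)$ for (E3). This gives, for every $a$,
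\begin{equation}\label{bad}
\sum_{I\in\cD_m}\E[\tau(I);E_I^c]\le C2^{k-m}+CNT^{-c}\le N^{-8}.
\end{equation}

Fix a configuration in $E_I$. Only ratios of masses matter, so normalize $\tau(\T)=1$. Put $M=\tau(8I)$. By (E1),
\[
\int\rho_\pm\,d\tau\ge cM/T,\qquad cT^{-4}M\le\Delta\le T^{-3}M .
\]
For $|b|\le1/10$, the derivative of $b\mapsto\int e^{b\rho_\pm}d\tau$ differs from $\int\rho_\pm d\tau$ by at most one eighth of that number. So the equations
\[
\int(e^{b_-\rho_-}-1)\,d\tau=s,\qquad\int(e^{b_+\rho_+}-1)\,d\tau=-s
\]
have holomorphic solutions $b_\pm(s)=O(T^{-2})$ on a neighborhood of $\{|s|\le4\Delta\}$. Put
\[
\tau_s=e^{b_-(s)\rho_-+b_+(s)\rho_+}\tau,\qquad h_s(x)=\tau_s[0,x].
\]
Then $h_s=h$ off $W$, and $h_s=h+s$ on $2I$.

Conditionally on $\cF_I$, the measure is $\tau_s$, where $s$ ranges over a real interval $S\ni0$ of length $\Delta$. The density of $s$ is proportional to $|b_-'b_+'|$ times the Gaussian density at $(\xi_\pm+b_\pm/\gamma)$. By (E3),
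\begin{equation}\label{density}
\text{the conditional density of $s$ on $S$ is }(1+O(1/T))/\Delta .
\end{equation}
We write $\av{\cdot}$ for the uniform average over $s\in S$.

If $\im s>0$, then $\im b_->0>\im b_+$, so $\im h_s\ge0$. Thus, for $\im s\ge0$, the map $p_s=h_s\circ h^{-1}$ takes values in the closed upper half-plane, and $|p_s'-1|\le CT^{-2}$. Its image is a Lipschitz graph. The map $g$ extends quasiconformally to the plane, and so does $p_s$, by $t+iu\mapsto p_s(t)+iu$. Lemma \ref{sew} therefore applies to the caps
\[
\chi_s=g\circ e\circ p_s,\qquad|s|\le4\Delta,\quad\im s\ge0 .
\]
Let $(f_s,G_s)$ be their weldings. Then $f_s$ is continuous on this half-disk and holomorphic inside. For real $s$ it is the welding map of $h_s$ to the original cap.

\subsection{The two estimates}
Suppose $n>m$, and put
\[
A_I=(X_k-X_j)|_I,\qquad B_I=\frac1{\tau(I)}\int_I(X_n-X_m)\,d\tau .
\]
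The next two propositions are proved in Sections \ref{upper} and \ref{lower}.

\begin{proposition}[Upper scales]\label{past}
For some $a\in[2,3]$,
\[
\sum_{I\in\cD_m}\E\big[\tau(I)\Var(A_I\mid\cF_I);E_I\big]\le N^{-2}.
\]
\end{proposition}

\begin{proposition}[Lower scales]\label{future}
For every $a\in[2,3]$, on $E_I$ we have $|\E[B_I\mid\cF_I]|\le C(\sqrt{n-k}+\log N)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{uniform}]
We claim that
\begin{equation}\label{cov}
\big|\widehat\E[(X_k-X_j)(X_n-X_k)]\big|\le C(\sqrt{n-k}+\log N)(1+\|X_k-X_j\|_2).
\end{equation}
By \eqref{trivial}, we may assume $n>m$ and replace $X_n-X_k$ by $X_n-X_m$. Let $A,B,A',B'$ be the random variables under $\widehat\PP$ given by $A_I$, $B_I$, $\E[A_I|\cF_I]$, $\E[B_I|\cF_I]$ with $I=I_m(x)$. Since $\tau(I)$ is $\cF_I$-measurable,
\[
\widehat\E[A(X_n-X_m)]=\widehat\E[AB]=\widehat\E[(A-A')B]+\widehat\E[AB'] .
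\]
By \eqref{trivial} and Jensen's inequality, all four variables have $L^4$ norm at most $CN$. The two propositions, together with \eqref{bad} and the Cauchy--Schwarz inequality on $E_I^c$, give
\[
\|A-A'\|_2\le C/N,\qquad\|B'\|_2\le C(\sqrt{n-k}+\log N).
\]
This proves \eqref{cov}.

Let $v(L)=1+\max_{i+L\le N}\|X_{i+L}-X_i\|_2$. By \eqref{cov},
\[
v(2L)\le\sqrt2\,v(L)+C(\sqrt L+\log N).
\]
Divide by $\sqrt{2L}$ and sum over powers of two. This gives $v(L)\le C\sqrt L\log N$ for $L=1,2,4,\dots,N$. Each interval $[0,n]$ is a union of dyadic blocks, at most one of each length. Therefore
\[
\Big\|\max_{n\le N}|X_n-X_0|\Big\|_2\le\sum_L\sqrt{N/L}\;v(L)\le C\sqrt N\log^2N.\qedhere
\]
\end{proof}

\section{The upper scales}\label{upper}

\subsection{The twist is quasisymmetric on average}
Fix a configuration in $E_I$, and put $Q_J=T^6r_J^{-3/20}$.

\begin{lemma}\label{average}
Let $J\in\mathcal J$.
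\begin{enumerate}
\item For $s,s'\in S$, the map $h_s^{-1}\circ h_{s'}$ moves each point of $\frac45J$ by less than $|J|/10$.
\item For continuous compactly supported $w$, we have $\av{[w\circ h_s]_J^2}\le CQ_J[w]_\R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that, for $x\in J$ and $s\in S$,
\begin{equation}\label{speed}
cT^{-1}r_J^{1/10}\,\tau(\widehat J)/M\le\partial_sh_s(x)\le CTr_J^{1/20}\,\tau(\widehat J)/M .
\end{equation}
If $x\in W_-$, then $\partial_sh_s(x)$ is the fraction of the mass of $\rho_-\tau_s$ that lies to the left of $x$. The total mass of $\rho_-\tau_s$ is between $cM/T$ and $2M$. The part of $W_-$ to the left of $x$ lies in $\widehat J$, and there $\rho_-\le Cr_J^{1/20}$. On its middle third $\rho_-\ge cr_J^{1/20}$, and by (E2) that third has mass at least $cT^{-1}r_J^{1/20}\tau(\widehat J)$. This gives \eqref{speed}. The case $x\in W_+$ is symmetric. If $x\in2I$, then $\partial_sh_s(x)=1$, $r_J\ge c$ and $cM/T\le\tau(\widehat J)\le M$, so \eqref{speed} holds again.

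By \eqref{speed}, $|h_s-h_{s'}|\le CT^{-2}r_J^{1/20}\tau(\widehat J)$ on $J$. By (E2), every subinterval of $J$ of length $|J|/10$ has $\tau_s$-mass at least $cT^{-1}r_J^{1/20}\tau(\widehat J)$. As $T$ is large, (1) follows.

Again by \eqref{speed}, for $s$ uniform on $S$ the variable $h_s(x)$ has density at most
\[
q=CT^5r_J^{-1/10}/\tau(\widehat J).
\]
Fix $x,x'\in J$ and put $\delta=\tau[x,x']$. Split $w=w_1+w_2$ into frequencies below and above $1/\delta$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator. The points $t=h_s(x)$ and $t'=h_s(x')$ satisfy $|t-t'|\le2\delta$, so
\[
|w(t)-w(t')|\le C\delta\,\mathcal Mw_1'(t)+|w_2(t)|+|w_2(t')| .
\]
The $L^2$ bound for $\mathcal M$ gives
\[
\av{|w(h_s(x))-w(h_s(x'))|^2}\le Cq\int\min(1,\xi^2\tau[x,x']^2)\,|\widehat w(\xi)|^2d\xi .
\]
The minimum equals $|\xi|\Phi_{1/|\xi|}(\tau[x,x'])$. Dividing by $|x-x'|^2$ and integrating, we get $\av{[w\circ h_s]_J^2}\le Cq\Lambda(J)[w]_\R^2$. Finally $q\Lambda(J)\le CQ_J$ by (E2).
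\end{proof}

By duality, the lemma also controls functions that depend on the twist.

\begin{lemma}\label{transplant}
Let $U_s(x)$ be real and continuous on $\overline S\times\T$. Put $\bar U=\av{U_s}$, $\bar u=\av{U_s\circ h_s^{-1}}$ and $Y_s=\bar u\circ h_s-\bar U$. Then
\[
\av{\cE(Y_s)}\le CT^{12}\av{\Theta_I(U_s)},\qquad\text{where }\ \Theta_I(U)=\sum_{J\in\mathcal J}r_J^{-1/2}[U]_J^2 .
\]
\end{lemma}

\begin{proof}
The function $Y_s$ vanishes off the interior of $W$, so $Y_s=\sum_J\eta_JY_s$. Fix $J$ and a Lipschitz cutoff $\eta$ that equals one on $\frac25J$ and is supported in $\frac35J$. Put
\[
V_s=\eta\,(U_s-(U_s)_J),\qquad w=\av{V_s\circ h_s^{-1}},\qquad e_J=\av{[U_s]_J^2}.
\]
By (S2), $\av{[V_s]_\R^2}\le Ce_J$. For smooth compactly supported $v$, (S3) and Lemma \ref{average}(2) give
\[
\Big|\int w\,dv\Big|=\Big|\Big\langle\int V_s\,d(v\circ h_s)\Big\rangle\Big|\le C\sqrt{e_JQ_J}\,[v]_\R .
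\]
Hence $[w]_\R^2\le CQ_Je_J$. A second use of Lemma \ref{average}(2) gives $\av{[w\circ h_s]_J^2}\le CQ_J^2e_J$.

Put $\bar V=\av{V_s}$. By Lemma \ref{average}(1), the function $w\circ h_s-\bar V$ equals $Y_s$ on $\frac15J$ and vanishes off $\frac45J$. So $\av{\cE(\eta_JY_s)}\le CQ_J^2e_J$ by (S2). The triangle and Cauchy--Schwarz inequalities now give
\[
\av{\cE(Y_s)}\le C\Big(\sum_JQ_J\sqrt{e_J}\Big)^2\le CT^{12}\Big(\sum_Jr_J^{1/5}\Big)\sum_Jr_J^{-1/2}e_J ,
\]
and $\sum_Jr_J^{1/5}\le C$.
\end{proof}

\subsection{A variational formula for the derivative}
Let $P$ be a dyadic interval of level at most $N$, and put $z_0=e(z_P)$. Let $\lambda(U)$ be the value at $z_0$ of the harmonic extension of $U$, minus its value at $\infty$. By Fourier series,
\begin{equation}\label{lambda}
|\lambda(U)|^2\le CN\cE(U).
\end{equation}
Put $U^P(x)=\log|f(e(x))-f(z_0)|$. The function $\log|(f(z)-f(z_0))/(z-z_0)|$ is harmonic on $\D^*$ and vanishes at $\infty$. Therefore
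\begin{equation}\label{logder}
\log d(P)=\lambda(U^P)+\text{a constant depending only on }P .
\end{equation}
Let $\cE_D(u)$ be the Dirichlet energy of the harmonic extension of $u\circ\chi^{-1}$ to $D$.

\begin{lemma}\label{minimum}
The function $U^P$ minimizes $\cE(U)+\cE_D(U\circ h^{-1})+4\pi\lambda(U)$ among continuous $U$. Moreover $\cE(U^P)+\cE_D(U^P\circ h^{-1})\le CN$.
\end{lemma}

\begin{proof}
Let $U$ be continuous with both energies finite. Transfer it to the welding curve and extend it harmonically to both sides. By removability, the resulting function $\widetilde U$ is in $W^{1,2}_{\rm loc}$ and has energy $\cE(U)+\cE_D(U\circ h^{-1})$.

The function $\widetilde U^P$ is $\log|w-f(z_0)|$, plus the Green function of $f(\D^*)$ with pole $f(z_0)$, minus the one with pole $\infty$. Its Laplacian is thus $2\pi$ times the difference of the two harmonic measures. So $\int\nabla\widetilde U^P\cdot\nabla\widetilde U=-2\pi\lambda(U)$, which is the Euler equation of the functional. Taking $U=U^P$ and using \eqref{lambda} gives the bound.
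\end{proof}

\subsection{Proof of Proposition \ref{past}}
Let $P$ be the ancestor of $I$ of level $j$ or of level $k$. Fix a configuration in $E_I$. Let $U_s$ be the function $U^P$ for $f_s$, and use the notation of Lemma \ref{transplant}. In Lemma \ref{minimum} for $h_s$, compare $U_s$ with $\bar u\circ h_s=\bar U+Y_s$:
\[
\cE(U_s)+\cE_D(U_s\circ h_s^{-1})+4\pi\lambda(U_s)\le\cE(\bar U+Y_s)+\cE_D(\bar u)+4\pi\lambda(\bar U+Y_s).
\]
Average over $s$. By convexity, $\cE_D(\bar u)\le\av{\cE_D(U_s\circ h_s^{-1})}$, so the terms that involve the cap can be dropped. Using $\cE(\bar U)\le CN$ and \eqref{lambda}, we obtain
\[
\av{\cE(U_s-\bar U)}=\av{\cE(U_s)}-\cE(\bar U)\le\av{\cE(Y_s)}+C\sqrt{N\av{\cE(Y_s)}}.
\]
Combine this with \eqref{density}, \eqref{lambda}, \eqref{logder} and Lemma \ref{transplant}. On $E_I$ we get
\begin{equation}\label{var}
\Var(\log d(P)\mid\cF_I)\le CN\big(\vartheta_I+\sqrt{N\vartheta_I}\big),\qquad\vartheta_I=T^{12}\,\E[\Theta_I(U^P)\mid\cF_I].
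\end{equation}

It remains to show that a typical window carries little energy. We have
\[
\sum_{J\ni x}r_J^{-1/2}\le C\big(\ell/\dist(x,\partial W)\big)^{1/2},
\]
and the right side has bounded integral over $a\in[2,3]$. Hence $\int_2^3\Theta_I(U)\,da\le C[U]_{8I}^2$. By Lemma \ref{minimum}, $\sum_{I\subset P}[U^P]_{8I}^2\le C\cE(U^P)\le CN$. So, for either choice of level,
\[
\int_2^3\sum_{I\in\cD_m}\E[\tau(I)\Theta_I(U^P)]\,da\le CN\sum_P\E\max_{I\subset P}\tau(I)\le CN2^{-c(m-k)}.
\]
The last step is Lemma \ref{regular} for $P$, with threshold $2^{\alpha(m-k)/2}$. Choose $a$ so that the integrand obeys this bound for both levels, with a larger $C$. Since $\tau(I)$ is $\cF_I$-measurable,
\[
\sum_I\E[\tau(I)\vartheta_I]\le CNT^{12}2^{-c(m-k)}\le N^{-10}
\]
for large $A_2$. On $E_I$ we have $W\subset P$, so $\tau_s(P)$ does not depend on $s$. Thus $A_I$ varies only through the two terms $\log d(P)$. The proposition follows from \eqref{var} and Jensen's inequality.\qed

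\section{The lower scales}\label{lower}

\begin{proof}[Proof of Proposition \ref{future}]
Fix a configuration in $E_I$. For $x\in I$ and $i\ge m$, define $X_i(s,x)$ using $f_s$ in place of $f$. Define $B(s)$ from these as $B_I$ was defined. Recall that $\tau_s=\tau$ on $I$. By Koebe's theorem and (E1),
\begin{equation}\label{crude}
|X_i(s,x)-X_m(s,x)|\le C(i-m)+C\log T .
\end{equation}
This proves the proposition if $n\le m'$. Assume $n>m'$.

\emph{Making the twist complex.} Up to a constant, $B(s)$ is a finite linear combination of functions $\log|f_s'(z)|$. So it is harmonic in the upper half-disk of radius $4\Delta$ and continuous on its closure. By \eqref{crude}, $|B|\le CN$.

Put $y=\Delta/T$, and let $P_y$ be the Poisson kernel of the half-plane. The difference between $B$ and the Poisson integral of $B\mathbf 1_{[-4\Delta,4\Delta]}$ is $O(N)$ and vanishes on the diameter. It is therefore $O(N/T)$ on $S+iy$. Also $\|P_y*\mathbf 1_S-\mathbf 1_S\|_{L^1}\le Cy\log T$. Together with \eqref{density}, this gives
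\[
\E[B_I\mid\cF_I]=\av{B(s+iy)}+O(NT^{-1}\log T)=\av{B(s+iy)}+O(1).
\]
It suffices to bound $B(s')$ for each $s'\in S+iy$.

\emph{The flat strip.} On $h(2I)$ we have $p_{s'}(t)=t+s'$. The region between $\R$ and the graph $p_{s'}(\R)$ is mapped by $g\circ e$ into the cap $\chi_{s'}$. Hence
\[
\widetilde G(w)=G_{s'}\big(g(e(w+s'))\big)
\]
is univalent in the rectangle $h(2I)\times(-y,0)$. It is continuous up to the top side, where $\widetilde G(h(x))=f_{s'}(e(x))$.

We have $cT^{-5}M\le y\le T^{-4}M$. By (E1), $h(2I)$ contains the $y$-neighborhood of $h(I)$, and $|h(I)|\ge y$. Again by (E1), for $x\in I$ and $J\in\{I_{m'}(x),I_n(x)\}$,
\[
2^{-L}y\le\tau(J)\le T^{-6}M\le y/10,\qquad\text{where }L=C(n-m)+C\log T .
\]
Let $w_J$ be the complex conjugate of $z_{h(J)}$. Suppose that both intervals are $T$-regular. Since $|h(J)|=\tau(J)$, Lemma \ref{compare} gives
\[
X_n(s',x)-X_{m'}(s',x)=\log|\widetilde G'(w_{I_n(x)})|-\log|\widetilde G'(w_{I_{m'}(x)})|+O(\log T).
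\]
The map $h$ sends $\tau$ to Lebesgue measure. By Lemma \ref{bloch}, the absolute value of the right side has $\tau$-average over $I$ at most $C\sqrt L+C\log T$. The remaining points $x$ contribute $O(1)$, by (E4) and \eqref{crude}. Finally $|X_{m'}-X_m|\le C\log T$ by \eqref{crude}. Thus $|B(s')|\le C(\sqrt{n-k}+\log N)$.
\end{proof}

\part{Open problems and appendices}

\section{Further research directions}
\begin{enumerate}
\item \textbf{The iterated logarithm.} Is the left side of \eqref{dimone} of order at most $\sqrt{\log\frac1r\log\log\log\frac1r}$, with a constant that depends only on $\gamma$?
\item \textbf{Critical case.} Lemma \ref{regular} uses a moment of order greater than one. Does $\nu$ have dimension one for every $K$ when $\gamma=\sqrt2$?
\item \textbf{The whole interface.} Is the Hausdorff dimension of $\partial f(\D^*)$ smallest when $K$ is a disk?
\end{enumerate}

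\appendix

\section{Moment estimates}\label{appA}

We prove Lemma \ref{regular}. The case $\gamma=0$ is immediate, so let $\gamma>0$.

We use the white noise representation of \cite[Section 3]{AJKS}. There $H(x)$ is the mass that a periodic hyperbolic white noise gives to the cone $\{(x+t,y):|t|<\frac12,\ y>\frac2\pi\tan\pi|t|\}$. Let $H_\eps$ be the part above height $\eps\le1$, and let $\tau^\eps$ be the chaos of $H-H_\eps$. The following facts are standard \cite{AJKS,RV}.
\begin{itemize}
\item The covariance of $H_\eps$ is $C/\eps$-Lipschitz. So its oscillation on an interval of length $r\eps\le\eps$ has Gaussian tails at scale $\sqrt r$.
\item The measure $\tau^\eps$ is stationary and independent of $H_\eps$. Its restrictions to sets at distance at least $\eps$ are independent.
\item With $\zeta(p)=p-\beta(p^2-p)$, for $p<1/\beta$ and $|I|\le\eps$,
\begin{equation}\label{mom}
\E\,\tau^\eps(I)^p\le C_p\,\eps^p(|I|/\eps)^{\zeta(p)} .
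\end{equation}
\end{itemize}
Fix $1<p_0<\min(2,1/\beta)$. Then $1<\zeta(p_0)<p_0$. Fix also $p\in(1,\zeta(p_0))$, so that $\zeta(p)>1$.

\subsection{Reduction to unit scale}
Take $\eps=|J|$. If $\gamma\osc(H_\eps,J)\le\frac12\log T$ and $J$ is $\sqrt T$-regular for $\tau^\eps$, then $J$ is $T$-regular for $\tau$.

Weighting by $\tau(dx)$ shifts $H_\eps$ by a $C/\eps$-Lipschitz function. So failure of the first condition contributes at most $C|I|T^{-c}$. If $E$ is the event that the second condition fails, then
\[
\E[\tau(I);E]=\E[\tau^\eps(I);E]\le C|I|\,\PP(E)^{1-1/p_0},
\]
by \eqref{mom} and the inequalities of H\"older and Minkowski.

Let $\sigma=\eps^{-1}\tau^\eps(\eps\,\cdot)$. It remains to show that $[0,1]$ is $T$-regular for $\sigma$ with probability at least $1-CT^{-c}$, uniformly in $\eps$. For small $\alpha$, \eqref{reg} follows from a union bound over dyadic intervals, using \eqref{mom} with exponents $p_0$ and $-1$.

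Grouping pairs $x,x'$ by their distance gives $\Lambda([0,1])\le C\sup_\delta Z(\delta)$, where
\[
Z(\delta)=\sum_n\sum_{I\in\cD_n}\Phi_\delta(\sigma(I)).
\]
Since $\E\,\sigma[0,1]^{-1}\le C$, it suffices to prove $\PP(\sup_\delta Z(\delta)>T)\le CT^{-c}$.

\subsection{Bounds for a fixed $\delta$}
We claim that
\begin{equation}\label{Z}
\E Z(\delta)\le C,\qquad\big(\E Z(\delta)^p\big)^{1/p}\le C(1+\log_+\tfrac1\delta).
\end{equation}
For $I\in\cD_n$, separate the white noise that is common to the cones of all points of $I$. This gives $\sigma(I)=2^{-n}e^{\gamma N_n-\beta v_n}Y_n$, where $N_n$ is centered Gaussian with variance $v_n=n\log2+O(1)$, and $Y_n$ is independent of $N_n$. By \eqref{mom}, $\E Y_n^{p_0}\le C$. So for all integers $i$,
\[
\E[Y_n;\ i\le\log Y_n<i+1]\le Ce^{-c|i|}.
\]
Since $\Phi_\delta(u)=ue^{-|\log(u/\delta)|}$, Gaussian tilting gives
\[
2^n\E\,\Phi_\delta(\sigma(I))\le C\sum_ie^{-c|i|}\,\E\,e^{-|S_n+i-\log\delta|}.
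\]
Here $S_n$ is Gaussian with mean $-(1-\beta)n\log2+O(1)$ and variance $\gamma^2v_n$. As $\beta<1$, summing Gaussian densities gives $\sup_t\sum_n\E e^{-|S_n-t|}\le C$. This proves the first bound.

Put $q=p_0/p\in(1,2)$. Then $\Phi_\delta(u)\le\min(u,u^q\delta^{1-q})$. By \eqref{mom}, level $n$ of $Z(\delta)$ has $L^p$ norm at most
\[
C\min\big(1,\ \delta^{1-q}\,2^{-n(\zeta(p_0)/p-1)}\big).
\]
Summing over $n$ proves the second bound. The same estimate shows that $\sup_{\delta\ge1}Z(\delta)\le\sum_I\sigma(I)^q$ has bounded $L^p$ norm.

\subsection{The supremum over $\delta$}
It suffices to consider $\delta=4^{-j}$ with $j\ge1$. Write $\sigma=M_j\sigma_j$, where the continuous density $M_j$ comes from the scales above $2^{-j}$ and the measure $\sigma_j$ from those below. The levels $n<2j$ contribute at most $1$ to $Z(\delta)$. Write the rest as $\sum_{P\in\cD_j}Z_P$, where $Z_P$ collects the intervals contained in $P$.

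Outside an event of probability $Ce^{-cu^2}$, for every $j$ the oscillation of $\log M_j$ on each interval of $\cD_{2j}$ is at most $u$. On such an interval bound $M_j$ by its supremum, and use $\Phi_\delta(tv)=t\Phi_{\delta/t}(v)$. Stationarity and the first bound of \eqref{Z}, applied to the rescaled $\sigma_j$, then give
\[
\E\Big[\sum_PZ_P\Bigm|M_j\Big]\le Ce^u\int_0^1M_j\,dx .
\]
The integrals form a martingale of mean one in $j$. By Doob's inequality, the supremum over $j$ of the left side has a polynomial tail.

Let $m_P=2^{-j}\sup_PM_j$. By Gaussian tilting and the oscillation bound, $\E m_P^{p'}\le C2^{-j\zeta(p')}$ for $p'\in\{p,p_0\}$. The second bound of \eqref{Z} gives
\[
\E[Z_P^p\mid M_j]\le Cm_P^p\big(1+\log_+(m_P/\delta)\big)^p\le Cj^p(m_P^p+m_P^{p_0}).
\]
Given $M_j$, the $Z_P$ in even positions are independent, and so are those in odd positions. For independent centered variables and $1\le p\le2$ one has $\E|\sum\xi_i|^p\le2\sum\E|\xi_i|^p$ \cite{BE}. Hence
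\[
\E\Big|\sum_P\big(Z_P-\E[Z_P\mid M_j]\big)\Big|^p\le Cj^p\,2^j\big(2^{-j\zeta(p)}+2^{-j\zeta(p_0)}\big).
\]
This is summable in $j$. So $\sup_\delta Z(\delta)$ has a polynomial tail, and Lemma \ref{regular} is proved.\qed

\section{Univalent functions}

For an interval $J$ let $R(J)=3J\times(0,3|J|)$.

\begin{lemma}\label{compare}
Let $T\ge2$, and let $h:J\to J'$ be an increasing homeomorphism with $|h(I)|\le T(|I|/|J|)^\alpha|J'|$ for all intervals $I\subset J$. Let $F$ be univalent in $R(J)$, and let $G$ be univalent in the mirror image of $R(J')$ in $\R$. Suppose that they extend continuously to $J$ and $J'$, with $F=G\circ h$ on $J$. Then $d_F=|J||F'(z_J)|$ and $d_G=|J'||G'(\overline{z_{J'}})|$ satisfy $|\log(d_F/d_G)|\le C\log T$.
\end{lemma}

\begin{proof}
For $u\ge1$ and $w\in F(J)$ consider the sets
\[
\{x\in J:|F(x)-F(z_J)|\ge ud_F\},\qquad\{x\in J:|F(x)-w|\le d_F/u\}.
\]
By Koebe's theorem, $F$ maps the curves that join $B(z_J,|J|/2)$ to either set across a round annulus whose radii have ratio $cu$. These curve families have extremal length at least $\frac1{2\pi}\log(cu)$. By Pfluger's theorem \cite[Chapter 9]{Po}, both sets have logarithmic capacity at most $Cu^{-c}|J|$.

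Let $\mu=dh/|J'|$. The normalized restriction of $\mu$ to a compact set $E$ has logarithmic potential at most $\log\frac1{|J|}+\frac1\alpha\log\frac{CT}{\mu(E)}$. Hence $\mu(E)\le CT(\operatorname{cap}E/|J|)^\alpha$. For $u=T^C$, both sets therefore have $\mu$-measure at most $1/4$. The same holds for the corresponding sets for $G$, with normalized Lebesgue measure on $J'$.

So there are $x,x'\in J$ whose images lie within $ud_G$ of $G(\overline{z_{J'}})$ and satisfy $|F(x)-F(x')|>d_F/u$. Thus $d_F\le2u^2d_G$. Exchanging the roles of $F$ and $G$ gives the reverse bound.
\end{proof}

The last lemma is Makarov's martingale estimate \cite{Ma2} in local form.

\begin{lemma}\label{bloch}
Let $0<y\le|J|$ and $L\ge4$. Let $G$ be univalent in $J^+\times(-y,0)$, where $J^+$ is the $y$-neighborhood of $J$. For $t\in J$ let $O(t)$ be the oscillation of $\log|G'|$ on
\[
\{t+a-ib:\ |a|\le b,\ 2^{-L}y\le b\le y/10\}.
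\]
Then $\int_JO(t)\,dt\le C\sqrt L\,|J|$.
\end{lemma}

\begin{proof}
By Koebe's theorem, $\varphi=\log G'$ satisfies $|\varphi'(w)|\le C/|\im w|$ within distance $y/2$ of $J$. Partition $J$ into intervals of length between $y/20$ and $y/10$, and put $y_0=2^{-L}y/100$. On each piece, the averages of $\varphi(t-iy_0)$ over dyadic subintervals $I$ form a martingale.

Suppose $|I|\ge y_0$. Apply Cauchy's theorem to $\varphi-\varphi(\overline{z_I})$ on $I\times[-|I|,-y_0]$. It shows that the average over $I$ is $\varphi(\overline{z_I})+O(1)$. So the martingale has bounded increments for $L+O(1)$ steps, and $O(t)$ is at most $C$ plus its oscillation over those steps. Doob's $L^2$ inequality finishes the proof.
\end{proof}

\end{document}
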